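\documentclass[aps,prd,onecolumn,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\pr}{\hat\partial}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ls}{\lambda^{\rm stat}}
\newcommand{\Ps}{\Psi_{\rm stat}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Exact universality of the gravitational self-force around a compact star\\ and a complete set of relativistic tidal modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the self-force on a point mass following any bound geodesic around a non-rotating star, measured relative to a Schwarzschild black hole of the same mass. In each harmonic it is exactly a star-independent function of the orbit times one response function, also at resonance. To control this response we write the linearized Einstein--Euler equations as a self-adjoint problem with a positive norm, and prove that its normal modes are complete. The response is then a convergent mode sum, constrained by the norm of the static tide. This yields a single-pole formula for the self-force, fixed by the Love number and the complex f-mode frequency, with a two-sided error bound. The width of the bound is set by one integral over the static tidal solution.
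\end{abstract}
\maketitle

\section{Introduction}

An extreme mass-ratio inspiral (EMRI) spends up to $10^5$ cycles in the band of a space-borne detector, and can test whether its central object is a black hole or a horizonless mimicker \cite{CP}. The test is practical only if the interior enters the waveform through a few parameters. It is reliable only if the error of that description is known.

Feng and Yang \cite{FY} considered circular orbits around polytropic stars. They found numerically that the self-force, relative to the black hole case, depends on the star mainly through
\begin{equation}\label{FYansatz}
\lambda^{\rm dyn}=\ls\,\frac{\omega_f^2}{\omega_f^2-\omega^2},
\end{equation}
where $\ls$ is the dimensionless static deformability and $\omega_f$ the f-mode frequency. Their quadrupolar fits are accurate to $3$--$5\%$ away from resonances. The relation is empirical, and the flux required a term quadratic in $\lambda^{\rm dyn}$ that they tentatively attributed to p-modes.

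The relativistic response has since been studied intensively. Matching to effective field theory shows numerically that it is close to a sum of oscillators \cite{EFT}. Miao \emph{et al.} \cite{Miao} decompose it into quasinormal modes and continuum contributions, which are needed because quasinormal modes are incomplete. Conservative mode expansions were constructed in Refs.~\cite{H1,H2,MR}. However, Ref.~\cite{H1} assumes completeness, and Ref.~\cite{H2} finds that its inner product is not positive definite, so that its sum is not expected to converge strictly.

Bounds on dynamical Love numbers have been derived from causality, passivity and high-frequency assumptions \cite{bounds}. The work closest to ours is that of McLoughlin and Solon \cite{MS}. They use the surface impedance to bound the dynamical Love numbers of a lossless body, given its mass, radius, static Love number and lowest pole. They also constrain its quasinormal modes.

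Here we obtain three results.
\begin{enumerate}
\item The universality of Ref.~\cite{FY} is exact once Eq.~\eqref{FYansatz} is replaced by the correct response function. It holds for all bound orbits, all $\ell\ge2$ and both parities, including at resonance [Eqs.~\eqref{flux} and \eqref{force}].
\item A perfect-fluid star of any compactness and stratification has a complete set of normal modes, orthonormal in an explicit positive norm. The driven metric and fluid perturbations are convergent sums of these modes [Eq.~\eqref{modesum}].
\item The error of a single-pole model of the self-force is bounded at finite frequency by the norm of the \emph{static} tide [Eqs.~\eqref{normbound} and \eqref{bracket}]. This interior information is absent from bounds based on the mass, radius, Love number and lowest pole.
\end{enumerate}

Several ingredients are borrowed. The subtraction of two Green functions is familiar from Refs.~\cite{diff,Miao}. Normal modes in a finite region are the basis of $R$-matrix theory \cite{WE}. Variational and gauge-invariant Hamiltonian descriptions of stellar pulsation go back to Refs.~\cite{DI,Moncrief}, positivity of the kinetic energy on complete slices is shown in Ref.~\cite{PSW}, and Newtonian tidal sum rules appear in Ref.~\cite{Reis}. The positive pole expansion of the surface response and the sum rule \eqref{sumrule} overlap with Ref.~\cite{MS}, and we claim no priority for them.

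Section~\ref{sec:eq} describes the background. Section~\ref{sec:pert} treats the perturbations and proves completeness. Section~\ref{sec:sf} derives the self-force and its error bound, and Sec.~\ref{sec:con} concludes. We set $G=c=1$ and use the time dependence $e^{-i\omega t}$.

\section{Equilibrium configuration}\label{sec:eq}

The background has mass $M$, radius $R$ and metric
\begin{equation}
ds^2=-N^2dt^2+a^{-2}dr^2+r^2d\Omega^2,\qquad a^2=1-2\mathcal M(r)/r .
\end{equation}
We write $\pr=a\,d/dr$, and a prime denotes $d/dr_*=N\pr$. With $w=\rho+p$ and $g=(\mathcal M+4\pi r^3p)/(ra)$, the equilibrium equations are $\pr N=Ng/r$ and $\pr p=-wg/r$.

We assume that the background is smooth for $0\le r<R$, with bounded $\rho>0$ and with $p>0$ there. The adiabatic index $\gamma(r)$ is smooth and bounded away from zero, and $\gamma p$ is bounded. It need not equal the index of the background, so stratified stars are included.

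For a multipole $\ell\ge2$ we define
\begin{gather}
L=\ell(\ell+1),\qquad \Lambda_0=L-2,\qquad \Lambda=\Lambda_0+6\mathcal M/r+8\pi r^2p,\qquad \C=L\Lambda_0/64\pi,\nonumber\\
\sigma=8\pi w,\qquad \kappa=g-a,\qquad \alpha=g-\Lambda_0a/\Lambda,\qquad D=\sigma/2-r^2\pr(g/r^3).
\end{gather}
With $\Gamma=1+g^2-a^2=(\Lambda-\Lambda_0)/2+g\kappa$, the equilibrium equations imply
\begin{gather}
2a\kappa=\Lambda-L,\qquad r\pr a=ga-\sigma r^2/2,\qquad r\pr\kappa=\sigma r^2-\Gamma,\nonumber\\
r\pr\Lambda=-a(\Lambda-\Lambda_0)+\sigma r^2(2a-\kappa),\qquad r^2D=\Gamma+2ga .\label{ids}
\end{gather}
Note that $\Lambda>0$, and that $g/r^2$ and $D$ are bounded.

\section{Gravitational perturbation}\label{sec:pert}

\subsection{Perturbations inside the star}

\subsubsection{Even parity}

In Regge--Wheeler gauge, omitting the factor $Y_{\ell m}e^{-i\omega t}$,
\begin{equation}
h_{tt}=N^2H,\qquad h_{tr}=-i\omega\beta/a,\qquad h_{rr}=H/a^2,\qquad h_{AB}=r^2K\Omega_{AB}.
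\end{equation}
The displacement has orthonormal components $\xi_rY_{\ell m}$ and $\xi_\perp\nabla Y_{\ell m}$, with the gradient taken on the unit sphere. The Lagrangian pressure perturbation is $\Delta p$. The standard equations \cite{DL} are listed in Appendix~\ref{app:can}. We change variables to
\begin{equation}\label{vars}
Z=\frac{2(rK-a\beta)}{\Lambda},\qquad P=\frac{N(\beta+\alpha Z)}{r},\qquad
\eta=\xi_r+\frac{\beta+\kappa Z}{2},\qquad \zeta=\xi_\perp-\frac Z2 .
\end{equation}
As shown in Appendix~\ref{app:can}, the equations become
\begin{align}
\pr Z&=\frac PN+\frac{2\sigma r}{\Lambda}(\eta+2a\zeta),\label{E1}\\
\pr P&=\Big(\frac{NU}{r^2}-\frac{\omega^2}{N}\Big)Z+\frac{16\pi Nr}{\Lambda}\Delta p+\frac{2\sigma N}{\Lambda}\big[\alpha\eta+(2a\alpha-\Lambda)\zeta\big],\label{E2}\\
\frac{\Delta p}{\gamma p}&=-\frac{\pr(r^2\eta)}{r^2}+\frac Lr\Big(1-\frac{\sigma r^2}{\Lambda}\Big)\zeta+\frac{\sigma r\kappa}{\Lambda}\eta+\frac{L\Lambda_0}{4r\Lambda}Z,\label{E3}\\
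\frac{\pr(N\Delta p)}{Nw}&=\Big(\frac{\omega^2}{N^2}+D\Big)\eta-\frac{Lg}{r^2}\zeta-\frac{8\pi r\kappa}{\Lambda}\Delta p+\frac{L\Lambda_0}{4r^2\Lambda}\Big(\frac{rP}{N}-\alpha Z\Big),\label{E4}\\
\Big(1-\frac{\sigma r^2}{\Lambda}\Big)\frac{\Delta p}{w}&=\frac{\omega^2r}{N^2}\zeta-\frac gr\eta+\frac{\Lambda_0}{4r\Lambda}\Big[\frac{2arP}{N}+(\Lambda-2a\alpha)Z\Big],\label{E5}
\end{align}
where
\begin{equation}\label{U}
U=\Lambda_0-2g\kappa+2\alpha^2+\sigma r^2\Big[\frac{\Lambda_0a(2a-\kappa)}{\Lambda^2}-\frac{\Lambda-\Lambda_0}{2\Lambda}\Big].
\end{equation}
In vacuum only the first two equations remain. There $Z$ is the Zerilli--Moncrief function, $P=Z'$, and $N^2U/r^2$ is the Zerilli potential $V$. Both $Z$ and $P$ are continuous at the surface.

Fix a radius $r_b\ge R$, and let $B$ be the value of $Z'/Z$ at $r_b$ for the static vacuum solution that decays at infinity. For real $\Psi=(Z,\eta,\zeta)$, regard Eqs.~\eqref{E1} and \eqref{E3} as the definitions of $P$ and $\Delta p$, and set
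\begin{align}
\|\Psi\|^2&=\int_0^{r_b}\big[\C Z^2+wr^2(\eta^2+L\zeta^2)\big]dr_*,\label{norm}\\
\E[\Psi]&=\int_0^{r_b}\Big\{\C P^2+N^2\Big[\frac{\C U}{r^2}Z^2+\frac{4\C\sigma}{\Lambda}\big(\alpha\eta+(2a\alpha-\Lambda)\zeta\big)Z\nonumber\\
&\hspace{5em}+\frac{r^2\Delta p^2}{\gamma p}+w(2Lg\eta\zeta-r^2D\eta^2)\Big]\Big\}dr_*-\C BZ(r_b)^2 .\label{energy}
\end{align}
The limits refer to $r$, and the fluid terms are absent for $r>R$. We denote the associated Hermitian forms by $\langle\cdot,\cdot\rangle$ and $\E(\cdot,\cdot)$.

Varying $\E[\Psi]-\omega^2\|\Psi\|^2$ with respect to $Z$, $\eta$ and $\zeta$ gives Eqs.~\eqref{E2}, \eqref{E4} and \eqref{E5}, respectively. The integration by parts leaves the term $2(\C P\,\delta Z-Nr^2\Delta p\,\delta\eta)$. The purpose of the variables \eqref{vars} is now visible: $\omega^2$ multiplies a sum of squares.

The last term of Eq.~\eqref{energy} is the minimum of $\C\int_{r_b}^\infty(Z'^2+VZ^2)dr_*$ at given $Z(r_b)$. Thus $\E\ge0$ says that the potential energy of star and exterior together is nonnegative. We call such a star stable.

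\subsubsection{Odd parity}

Here a single function obeys $Z''+(\omega^2-V)Z=0$, with $V=N^2[L/r^2-6\mathcal M/r^3+4\pi(\rho-p)]$. We normalize it as the Cunningham--Price--Moncrief function \cite{MP}. Everything below applies with $\Psi=Z$, $P=Z'$ and $\E=\C\int(Z'^2+VZ^2)dr_*-\C BZ(r_b)^2$.

\subsection{Perturbations outside the star}

Let $W(u,v)=uv'-u'v$. Take the static tidal solution $u_T^0$, which is regular at $r=2M$, and the static decaying solution $u_R^0$, with
\begin{equation}\label{wr}
\C\,W(u_R^0,u_T^0)=1 .
\end{equation}
For even parity we fix their ratio so that $u_T^0+\ls u_R^0$ is the static field outside a body of deformability $\ls$. In that field, $H$ combines $r^\ell+\dots$ and $(2\ell-1)!!\,\ls M^{2\ell+1}r^{-\ell-1}+\dots$ \cite{Love}. For odd parity the ratio is a convention. For $\ell=2$ and even parity,
\begin{align}
u_T^0&=\sqrt{\frac{4\pi}{135M^5}}\;\frac{2r\,(r^3+3Mr^2-6M^3)}{2r+3M},\nonumber\\
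\frac{u_R^0}{u_T^0}&=\frac{45}{16}\Big[\ln\frac{r}{r-2M}-\frac{2M(3r^2+12Mr+13M^2)}{3(r^3+3Mr^2-6M^3)}\Big].\label{static2}
\end{align}

At frequency $\omega$, let $u_T$ and $u_R$ be the vacuum solutions with the same values and derivatives at $r_b$ as $u_T^0$ and $u_R^0$. They are entire in $\omega^2$, are real for real $\omega$, and obey Eq.~\eqref{wr}. We define $\lambda(\omega)$ and $\Sigma(\omega)$ by
\begin{equation}\label{defs}
\text{solution selected by the body}\ \propto\ u_T+\lambda(\omega)u_R,\qquad
\text{outgoing solution}\ \ u_+=u_R+\Sigma(\omega)u_T .
\end{equation}
For a black hole, the ingoing solution defines $\lambda_{\rm BH}(\omega)$. At $\omega=0$ we have $\Sigma=\lambda_{\rm BH}=0$.

The radius $r_b$ is a convention and cancels from observables. Once it is chosen, $u_T$, $u_R$, $\Sigma$ and $\lambda_{\rm BH}$ are the same for all stars of mass $M$ with $R\le r_b$.

\subsection{Completeness of the normal modes}

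We now show that $\E$ defines a self-adjoint operator, bounded below, with an orthonormal basis of eigenvectors $\Psi_n$. Its eigenvalues $\omega_n^2$ can accumulate only at zero and infinity. Stability is not needed for this.

\emph{The operator.} Let $\mathcal H$ be the Hilbert space with norm \eqref{norm}. Let $\mathcal F\subset\mathcal H$ be the dense subspace in which $Z$ and $\eta$ are locally absolutely continuous and
\begin{equation}\label{formnorm}
\|\Psi\|^2+\int_0^{r_b}\Big(Z'^2+\frac{Z^2}{r^2}+\frac{r^2\Delta p^2}{\gamma p}\Big)dr_*<\infty .
\end{equation}
This norm is complete, because differentiation is a closed operation.

Since $U$ is bounded and tends to $L$ at the center, $U/r^2\ge r^{-2}-\text{const}$. The term $(P-Z')^2$ and the terms containing $g\eta\zeta$ and $D\eta^2$ are bounded by a multiple of the integrand of Eq.~\eqref{norm}. For any $\delta>0$,
\begin{equation}
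\sigma|\eta Z|\le\delta\frac{Z^2}{r^2}+\frac{\sigma^2r^2\eta^2}{4\delta},\qquad
Z(r_b)^2\le\delta\int Z'^2dr_*+c_\delta\int Z^2dr_* ,
\end{equation}
and likewise for $\sigma|\zeta Z|$. Hence $\E+c\|\cdot\|^2$ is equivalent to the expression \eqref{formnorm} for large $c$. A densely defined, closed, semibounded form is the form of a unique self-adjoint operator $\mathcal O$ \cite{Kato}. Moreover, $\Psi\mapsto Z(r_b)$ is continuous on $\mathcal F$.

\emph{Regular solutions.} For $\omega\neq0$, Eq.~\eqref{E5} eliminates $\zeta$ and leaves a fourth-order system. At the center there is the usual two-parameter family of regular solutions \cite{DL}, with $Z=O(r^{\ell+1})$, $P,\Delta p=O(r^\ell)$ and $\eta,\zeta=O(r^{\ell-1})$. Relative to these powers the indicial exponents are $0$ and $-(2\ell+1)$, each twice. They do not depend on $\omega$, so the family is analytic in $\omega^2\ne0$.

At the surface, integrate Eqs.~\eqref{E1}--\eqref{E4} inward with $\Delta p(R)=0$, using the unknowns $(Z,P,\eta,\Delta p/p)$. Equilibrium gives $\int_r^Rw\,dr\le\text{const}\times p(r)$. The map from $(Z,P,\eta)$ to $\Delta p/p$ is therefore bounded in the supremum norm, and every other term in the integral equations is $O(R-r)$. The iteration converges near $R$. It gives a three-parameter family with $\Delta p=O(p)$, again analytic in $\omega^2\neq0$.

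A solution belonging to both families lies in $\mathcal F$. For any $\Phi=(\tilde Z,\tilde\eta,\tilde\zeta)\in\mathcal F$, taken real, it satisfies
\begin{equation}\label{green}
\E(\Phi,\Psi)-\omega^2\langle\Phi,\Psi\rangle=\C\,\tilde Z(r_b)\,(P-BZ)(r_b).
\end{equation}
To see this, note that the other boundary terms vanish along suitable sequences of radii. At the center this follows from the powers above and $\int r^2\tilde\eta^2dr<\infty$. At the surface, $\int w\tilde\eta^2dr<\infty$ and $\int^R w\,p^{-2}dr=\infty$ give $\liminf p|\tilde\eta|=0$.

\emph{The spectrum.} Let $\Xi$ be smooth, with support away from $0$, $R$ and $r_b$. The equation $(\mathcal O-\omega^2)\Psi=\Xi$ adds sources to Eqs.~\eqref{E2}, \eqref{E4} and \eqref{E5}, and imposes $P=BZ$ at $r_b$. This leaves two free parameters at the center and two at the surface.

Matching at $R/2$ is a $4\times4$ linear system, analytic in $\omega^2\ne0$. By Eq.~\eqref{green}, its determinant can vanish only at eigenvalues of $\mathcal O$, which are real. Its solution is therefore meromorphic in $\omega^2\neq0$, and the same integration by parts identifies it with $(\mathcal O-\omega^2)^{-1}\Xi$.

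The spectral measure of $\Xi$ is thus supported on zero and the isolated zeros of the determinant. Such $\Xi$ are dense in $\mathcal H$, so the spectrum is pure point. This proves the claim. We choose the $\Psi_n$ real.

\emph{The driven star.} If $\omega^2$ is nonzero and not an eigenvalue, the two families of regular solutions intersect in a solution with $(P-BZ)(r_b)\ne0$. Normalize it to $Z=u_T+\lambda u_R$ outside the star. By Eq.~\eqref{wr}, the right side of Eq.~\eqref{green} is then $\tilde Z(r_b)/u_R^0(r_b)$. Taking $\Phi=\Psi_n$ gives
\begin{equation}\label{modesum}
\Psi=\sum_n\frac{Q_n\Psi_n}{\omega_n^2-\omega^2},\qquad
\lambda(\omega)+\lambda_b=\sum_n\frac{Q_n^2}{\omega_n^2-\omega^2},
\end{equation}
where
\begin{equation}
Q_n=\frac{Z_n(r_b)}{u_R^0(r_b)},\qquad \lambda_b=\frac{u_T^0(r_b)}{u_R^0(r_b)} .
\end{equation}
The first series converges in $\mathcal F$. It may therefore be evaluated at $r_b$, which gives the second. The latter converges absolutely, since continuity of $Z(r_b)$ means $\sum Q_n^2/(1+|\omega_n^2|)<\infty$.

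The coupling $Q_n$ is the multipole moment of the mode, and no splitting of the interior field into tide and response is required. In the time domain the amplitudes $q_n=\langle\Psi_n,\Psi\rangle$ obey
\begin{equation}\label{time}
\ddot q_n+\omega_n^2q_n=\C Z_n(r_b)\,(Z'-BZ)(r_b,t),\qquad Z(r_b,t)=\sum_nq_nZ_n(r_b).
\end{equation}
The $\omega_n$ are not quasinormal frequencies. Radiation damping comes from the exterior, through $\Sigma$.

\subsection{The static tide and sum rules}

The Love number is computed from the regular solution of \cite{Love}
\begin{equation}\label{S}
\pr K=\pr H+\frac{2g}{r}H,\qquad 2gr\,\pr K=\Lambda_0K-(\Lambda-2ga-\sigma r^2)H ,
\end{equation}
which is the static tidal equation in first-order form. We complete it by setting $\Delta p=0$ and
\begin{gather}
\xi_r=\frac{rH}{2g},\qquad \beta=\frac{r}{Lg}\big[(\Lambda_0-2g\kappa)K-\Lambda H\big],\nonumber\\
\xi_\perp=\frac{1}{Lg}\Big\{r^2D\xi_r+\frac{L\beta}{4}+\frac r2\big[(3g-a)K-\kappa H\big]\Big\}.\label{stattide}
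\end{gather}
Appendix~\ref{app:stat} shows that this is a regular solution at $\omega=0$, for any $\gamma(r)$. We assume that $\ls$ is finite. Let $\Ps$ be this solution in the variables \eqref{vars}, normalized to $Z=u_T^0+\ls u_R^0$ outside.

Equation~\eqref{green} now gives $\omega_n^2\langle\Psi_n,\Ps\rangle=Q_n$. In particular, zero-frequency modes do not couple to the tide. From here on the star is stable, and sums run over the modes with $Q_n\ne0$. Expanding $\Ps$ and evaluating at $r_b$, we find
\begin{equation}\label{sumrule}
\lambda(\omega)=\ls+\sum_n\frac{\lambda_n\omega^2}{\omega_n^2-\omega^2},\qquad
\lambda_n=\frac{Q_n^2}{\omega_n^2}>0,\qquad \sum_n\lambda_n=\ls+\lambda_b .
\end{equation}
Bessel's inequality gives a second constraint,
\begin{equation}\label{normbound}
\sum_n\frac{\lambda_n}{\omega_n^2}=\sum_n\langle\Psi_n,\Ps\rangle^2\le\|\Ps\|^2 .
\end{equation}

The left side is the coefficient of $\omega^2$ in the low-frequency response. The sum rule alone bounds it by $(\ls+\lambda_b)/\omega_{\min}^2$, with $\omega_{\min}$ the lowest coupled frequency. That bound is void when coupled g-modes accumulate at zero. Even without them it exceeds the single-mode value $\ls/\omega_{\min}^2$ by the factor $1+\lambda_b/\ls$. For a weakly relativistic star with $\ell=2$ and $r_b=R$ this factor is $1+1/(12k_2)$, about $2$ for $k_2=0.08$.

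Equation~\eqref{normbound} needs no spectral gap. It exceeds the f-mode term by exactly the squared norm of the part of $\Ps$ orthogonal to the f-mode, so the excess is quadratic in their mismatch.

As a check, take a homogeneous Newtonian star, for which $\ls=R^5/2M^5$ and $\omega_f^2=4M/5R^3$. The tide has $\xi_r=2\xi_\perp=(15R^3r/2M)\sqrt{4\pi/135M^5}$. This gives $\|\Ps\|^2=5R^8/8M^6=\ls/\omega_f^2$, so the bound is saturated.

\section{Gravitational self force}\label{sec:sf}

A mass $\mu$ follows a bound equatorial geodesic outside the star, with four-velocity $v^a$ and a periastron at $t=\varphi=0$. Its field contains the frequencies $\omega=m\Omega_\varphi+k\Omega_r$. We work harmonic by harmonic, and $\sum$ runs over $\ell\ge2$, parity and all $m$ and $k$. The vacuum multipoles $\ell=0,1$ are fixed up to gauge by conserved charges and are not considered.

\subsection{Tide-induced gravitational wave flux}

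Let $h_{ab}[\cdot]$ be the Regge--Wheeler-gauge metric reconstructed from a vacuum master function \cite{MP}. For a radial solution $u$, define the time average along the orbit
\begin{equation}\label{I}
I[u]=\frac\mu2\Big\langle\frac{d\tau}{dt}\,v^av^b\,h_{ab}\big[u\,\bar Y_{\ell m}e^{i\omega t}\big]\Big\rangle_t,\qquad J=I[u_+].
\end{equation}
The reflection $(t,\varphi)\to(-t,-\varphi)$ preserves the orbit and commutes with the reconstruction. Hence $I[u]$ is unchanged when $\bar Y_{\ell m}e^{i\omega t}$ is replaced by its conjugate, and it is real for real $u$.

We use the reciprocity relation of black hole perturbation theory \cite{recip}. If $Z_<$ and $Z_>$ are the vacuum fields inside and outside the orbit, then
\begin{equation}\label{rec}
I[u]=\C\,\big[W(u,Z_<)-W(u,Z_>)\big].
\end{equation}
This is Green's identity for the linearized Einstein operator. The time-averaged symplectic flux through a vacuum sphere is that of the reduced action $\frac12\C\int(\dot Z^2-Z'^2-VZ^2)\,dt\,dr_*$ \cite{Moncrief,MP}, namely $\C W$.

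Put $Z_>=Au_+$ and $u=u_T+\lambda u_R\propto Z_<$. Since $\C W(u,u_+)=-(1-\lambda\Sigma)$,
\begin{equation}\label{amp}
A=\frac{I[u_T]+\lambda I[u_R]}{1-\lambda\Sigma}=I[u_T]+\chi J,\qquad
\chi\equiv\frac{\lambda}{1-\lambda\Sigma}.
\end{equation}
The same formula holds for the black hole, so that
\begin{equation}
A-A_{\rm BH}=\delta\chi\,J,\qquad \delta\chi=\chi-\chi_{\rm BH}.
\end{equation}

If $u_+\to u_\infty e^{i\omega r_*}$ at infinity, conservation of $W(\bar u_+,u_+)$ gives $\C\omega|u_\infty|^2=\im\Sigma$. Thus $\im\Sigma\neq0$ for real $\omega\ne0$, and $\chi$ is finite for real $\lambda$, even at a pole of $\lambda$. Each harmonic radiates the power $\C\omega^2|Au_\infty|^2=\omega\im\Sigma\,|A|^2$. The tide-induced flux at infinity is therefore
\begin{equation}\label{flux}
P^{\rm tide}=\sum\omega\im\Sigma\,\Big[2\re\big(\bar A_{\rm BH}J\,\delta\chi\big)+|J|^2|\delta\chi|^2\Big].
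\end{equation}
The angular momentum flux has an extra factor $m/\omega$ in each term.

The flux is exactly quadratic in $\delta\chi$, with coefficients independent of the star. The quadratic term seen in Ref.~\cite{FY} thus needs no p-modes. It is the power radiated by the induced multipole itself.

\subsection{Self force for arbitrary bound orbits}

The fields around the star and around the black hole have the same source. Their difference is a smooth, outgoing vacuum solution in all of $r>R$, and its amplitude is $\delta\chi\,J$. Consequently
\begin{equation}\label{force}
F^{a,\rm tide}(\tau)=\sum\delta\chi(\omega)\;J\;\mathcal F^a\big[u_+Y_{\ell m}e^{-i\omega t}\big](\tau),
\end{equation}
where $\mathcal F^a=-\frac\mu2(g^{ab}+v^av^b)(2\nabla_dh_{bc}-\nabla_bh_{cd})v^cv^d$ is evaluated on the reconstructed metric. This is the exact universal relation. The star enters only through $\delta\chi$, and linearly. Only the exterior geometry was used, so the result holds for any spherical body with a linear response of the form \eqref{defs}.

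Two gauge-invariant averages follow. At fixed orbital frequencies the mean redshift changes by $-\frac12\langle(d\tau/dt)h_{ab}v^av^b\rangle_t$ \cite{Akcay}. The orbit loses energy at the mean rate $\langle F_t/v^t\rangle_t=\frac\mu2\langle(d\tau/dt)v^av^b\partial_th_{ab}\rangle_t$. The reflection symmetry of Eq.~\eqref{I} then gives
\begin{equation}\label{avg}
\mu\,\Big\langle\frac{d\tau}{dt}\Big\rangle^{\rm tide}=-\sum\re(\delta\chi J^2),\qquad
\dot E^{\rm tide}_{\rm total}=\sum\omega\im(\delta\chi J^2).
\end{equation}

For a lossless body $\lambda$ is real, and Eq.~\eqref{amp} gives $\im(AJ)=\im\Sigma\,|A|^2$. The power $\dot E$ radiated in one harmonic therefore obeys
\begin{equation}\label{circle}
\omega^2\big[\re(AJ)\big]^2=\dot E\,(\dot E_{\max}-\dot E),\qquad \dot E_{\max}=\frac{\omega|J|^2}{\im\Sigma}.
\end{equation}
By Eq.~\eqref{avg}, $\re(AJ)$ is the conservative effect up to a star-independent offset. The conservative and dissipative effects thus lie on a circle that contains no stellar parameter.

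As $\lambda$ runs over the real line the whole circle is traversed, including a zero of the flux and the maximum $\dot E_{\max}$. This is the exact form of the peak and zero described by an oscillator model in Ref.~\cite{Pons}.

\subsection{Circular orbits and $\ell=2$ perturbations}

For a circular orbit let $x=M/r_0=(M\Omega)^{2/3}$ and $v^t=(1-3x)^{-1/2}$. In even parity $h_{ab}v^av^b=(v^t)^2(N^2H+r^2\Omega^2K)$. Equation~\eqref{rec2} of Appendix~\ref{app:can} then gives
\begin{equation}\label{Icirc}
I[u]=\frac{\mu v^t}{2}Y_{\ell m}(\tfrac\pi2,0)\Big\{e_0u'+\Big[\frac{\Lambda_0}{2}(1-x)+(1-m^2)x+e_0(e_0-x)\Big]\frac{u}{r_0}\Big\},
\end{equation}
with $e_0=\Lambda_0(1-2x)/(\Lambda_0+6x)$. The even-parity radial force in this gauge is
\begin{equation}\label{Fr}
F^{r,\rm tide}=\sum\delta\chi\,J^2N^2v^t\,\partial_r\ln\big(N^2H+r^2\Omega^2K\big)\Big|_{r_0},
\end{equation}
where $H$ and $K$ are built from $u_+$.

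To compare with known results, take $\ell=|m|=2$ at low frequency and fixed $r_b$, so that $\delta\chi\to\ls$. Near the orbit, with a common normalization,
\begin{equation}
u_T+\lambda_{\rm BH}u_R\propto r^3\Big(1+\frac{3M}{2r}-\frac{\omega^2r^2}{14}+\dots\Big),\qquad
u_+\propto\frac{18M^5}{r^2}\Big(1+\frac{2M}{3r}+\frac{\omega^2r^2}{6}+\dots\Big).
\end{equation}
Equation~\eqref{Icirc} gives $J/A_{\rm BH}=3x^5(1+\frac{85}{21}x+\dots)$. At leading order $\im\Sigma=\frac25(M\omega)^5$, and the quadrupole formula is recovered.

Ref.~\cite{FY} writes $P^{\rm tide}=b_{\rm FY}\lambda^{\rm dyn}+a_{\rm FY}(\lambda^{\rm dyn})^2$ and $F^{r,\rm tide}=c_{\rm FY}\lambda^{\rm dyn}$, in units of $(\mu/M)^2$. Using the black hole flux $P_{22}=\frac{32}5x^5(1-\frac{107}{21}x+\dots)$ \cite{ST}, we find
\begin{equation}\label{PN}
b_{\rm FY}=\frac{32}{5}x^{10}\Big(6-\frac{44}{7}x+\dots\Big),\quad
a_{\rm FY}=\frac{32}{5}x^{15}(9+27x+\dots),\quad
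c_{\rm FY}=-\frac{27}{4}x^7\Big(1+\frac72x+\dots\Big).
\end{equation}
The coefficients $6$ and $-44/7$ agree with the post-Newtonian flux of Ref.~\cite{VFH}, in the limit where the deformed body carries all the mass. The fits of Ref.~\cite{FY} extrapolate to $6.02$, $10.4$ and $-7.60$ in place of $6$, $9$ and $-27/4$. The static $m=0$ harmonic, omitted there, adds $-\frac94x^7$ to $c_{\rm FY}$.

When the small imaginary parts are neglected, Eq.~\eqref{flux} also predicts $a_{\rm FY}=b_{\rm FY}^2/4P_{22}$. At $r_0=7.9456M$, where $P_{22}=1.706\times10^{-4}$ \cite{Martel}, the published fits satisfy this to $5\%$.

\subsection{The single-pole approximation and its error}

It remains to bound the error made in replacing $\lambda(\omega)$ by one pole. Let $\omega_f$ now be the complex frequency of a quasinormal mode, in practice the f-mode, with $\omega_f^2$ not real. At this frequency the regular solution is outgoing, so $\lambda(\omega_f)=1/\Sigma(\omega_f)$. Two real numbers $\lambda_*$ and $\omega_*^2$ are therefore fixed by
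\begin{equation}\label{match}
\frac{1}{\Sigma(\omega_f)}=\ls+\frac{\lambda_*\omega_f^2}{\omega_*^2-\omega_f^2}.
\end{equation}
We claim that, for every stable star, $\lambda_*>0$ and
\begin{equation}\label{exact}
\lambda(\omega)=\ls+\frac{\lambda_*\omega^2}{\omega_*^2-\omega^2-\Delta(\omega)},\qquad
\Delta(\omega)=|\omega^2-\omega_f^2|^2\sum_j\frac{c_j}{t_j-\omega^2}
\end{equation}
for real $\omega$. Here one $t_j$ lies between each pair of adjacent $\omega_n^2$, and the $c_j>0$ satisfy
\begin{equation}\label{eps}
\sum_j\frac{c_j}{t_j}\le\frac{\varepsilon}{|\omega_f|^2},\qquad
\varepsilon\equiv\frac{1}{|\omega_f|^2}\Big(\omega_*^2-\frac{\lambda_*}{\|\Ps\|^2}\Big).
\end{equation}

To prove this, put $z=\omega^2$, $z_f=\omega_f^2$ and $G(z)=(\lambda-\ls)/z=\sum_n\lambda_n/(\omega_n^2-z)$. This function maps the upper half-plane into itself, and so does $\phi=-1/G$. On the real axis $G$ is positive below all its poles and increases between them, so its zeros $t_j$ interlace the poles.

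We apply Nevanlinna's representation of such maps \cite{Don}. The sum rule \eqref{sumrule} fixes the linear term, and there is no mass at $z=0$ because $\phi(0^-)$ is finite. Thus
\begin{equation}
\phi(z)=b_0+\frac{z}{\ls+\lambda_b}+\sum_jb_j\Big(\frac1{t_j-z}-\frac{t_j}{1+t_j^2}\Big),\qquad b_0\in\mathbb R,\quad b_j>0 .
\end{equation}
By Eq.~\eqref{match}, $(z-\omega_*^2)/\lambda_*$ is the linear function that agrees with $\phi$ at $z_f$ and $\bar z_f$. Its slope is $\im\phi(z_f)/\im z_f>0$.

For a single term $1/(t-z)$, the error of this linear interpolation at real $z$ is $|z-z_f|^2/[\,|t-z_f|^2(t-z)]$. Summing over $j$ gives Eq.~\eqref{exact}, with $c_j=\lambda_*b_j/|t_j-z_f|^2$. Letting $z\to0^-$ yields
\begin{equation}
|z_f|^2\sum_j\frac{c_j}{t_j}=\omega_*^2-\frac{\lambda_*}{G(0^-)} .
\end{equation}
Equation~\eqref{normbound} says that $G(0^-)\le\|\Ps\|^2$, which proves Eq.~\eqref{eps}.

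It follows that, at every real frequency,
\begin{equation}\label{general}
|\Delta(\omega)|\le\varepsilon\,\frac{|\omega^2-\omega_f^2|^2}{|\omega_f|^2}\,\sup_j\frac{t_j}{|t_j-\omega^2|}.
\end{equation}
This covers stratified stars, since any $t_j<\omega^2/2$ contributes less than one to the supremum.

If the coupled spectrum has a lowest mode, the smallest zero $t_0$ lies above it. For $0\le\omega^2<t_0$ we then have the two-sided bound
\begin{equation}\label{bracket}
0\le\Delta(\omega)\le\varepsilon\,\frac{|\omega^2-\omega_f^2|^2}{|\omega_f|^2\,(1-\omega^2/t_0)} .
\end{equation}
Any lower bound on $t_0$ that exceeds $\omega^2$ may be used in its place.

The self-force is linear in $\chi$, and $\chi$ is a fractional linear function of $\Delta$. Equation~\eqref{bracket} therefore confines each harmonic to a known arc, and bounds the force, the flux and the redshift from both sides. The model $\Delta=0$ has the exact static limit and the exact quasinormal pole. At the center of a narrow resonance below $t_0$, the uncertainty in $\Delta$ is of second order in the linewidth.

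The ansatz \eqref{FYansatz} results from the further approximations $\lambda_*=\ls$ and $\Sigma=\lambda_{\rm BH}=0$. The parameter it lacks is supplied by the damping time $\tau_f$. For a weakly relativistic star and $\ell=2$, Eq.~\eqref{match} reduces to $\tau_f^{-1}=\lambda_*M^5(\re\omega_f)^6/5$.

An approximate reading of Eq.~\eqref{bracket} explains why that ansatz works. Treat the linewidth, $\lambda\Sigma$, $\varepsilon$ and $\lambda_*/\ls-1$ as small, and put $y=\omega^2/|\omega_f|^2<1$. The relative error of the single-pole model is then at most about $\varepsilon y(1-y)/(1-\omega^2/t_0)$. This is below $\varepsilon$ whenever $t_0\ge|\omega_f|^2$. In the same approximation, $\varepsilon$ is the fraction of $\|\Ps\|^2$ that lies outside the f-mode. Universality in two parameters is accurate when the static tide resembles the f-mode.

\section{Conclusion}\label{sec:con}

The tide-induced self-force around a spherical body factorizes exactly, in each harmonic, into a function of the orbit and the response $\delta\chi$. For perfect-fluid stars this response is determined by a complete set of normal modes with a positive norm. Its distance from a single-pole model is bounded by a number $\varepsilon$ that requires only the static tidal solution and the complex f-mode frequency.

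The results have limits. They are linear in $\mu$ and assume a non-rotating body. They hold harmonic by harmonic, and we have not studied the convergence of the sum over $\ell$. Equation~\eqref{force} assumes a geodesic source. A resonance crossed faster than its damping time should instead be treated with Eq.~\eqref{time}, coupled to the exterior wave equation.

Finally, $\varepsilon$ depends on the star, and we have not evaluated it for realistic equations of state. We have therefore not shown that it is small for all of them. Doing so requires one quadrature for each model whose Love number and f-mode are already known.

\appendix

\section{Derivation of the canonical equations}\label{app:can}

In terms of the variables of Ref.~\cite{DL},
$(H,K,\beta,\xi_r,\xi_\perp,N\Delta p)=r^\ell(-H_0,-K,-arH_1,W/r,-V/r,-X)_{\rm DL}$.
Their equations read\footnote{The term of Eq.~\eqref{A6} containing $g\kappa$ is printed with the opposite sign in Ref.~\cite{FY}. The sign used here is the one that reproduces the Zerilli potential.}
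\begin{align}
\pr\beta&=H+K-g\beta/r-2\sigma r\xi_\perp,\label{A1}\\
\pr K&=(aH+\kappa K)/r+L\beta/2r^2+\sigma\xi_r,\label{A2}\\
\pr(r^2\xi_r)/r^2&=-\Delta p/\gamma p+L\xi_\perp/r-H/2-K,\label{A3}\\
\frac{\pr(N\Delta p)}{Nw}&=\Big(\frac{\omega^2}{N^2}+D\Big)\xi_r-\frac{Lg}{r^2}\xi_\perp+\Big(\frac{\omega^2}{N^2}+\frac{L}{2r^2}\Big)\frac\beta2+\frac{(3g-a)K-\kappa H}{2r},\label{A4}\\
\Delta p/w&=\omega^2r\xi_\perp/N^2-g\xi_r/r+H/2,\label{A5}\\
\Lambda H&=16\pi r^2\Delta p-Lg\beta/r+(\Lambda_0-2g\kappa)K-2\omega^2r(rK-a\beta)/N^2 .\label{A6}
\end{align}
Inverting Eq.~\eqref{vars} and using Eq.~\eqref{A6} gives
\begin{equation}\label{rec2}
\beta=\frac{rP}{N}-\alpha Z,\quad K=\frac{\Lambda Z}{2r}+\frac{a\beta}{r},\quad
H=-\frac{\omega^2rZ}{N^2}+\frac{16\pi r^2\Delta p}{\Lambda}+\Big(\frac{\Lambda_0}2-g\kappa\Big)\frac Zr-\frac{\alpha\beta}{r}.
\end{equation}
In each step below we express everything in $(Z,\beta,\eta,\zeta,\Delta p)$ and use Eq.~\eqref{ids}.

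(i) Equations~\eqref{A1} and \eqref{A2} give
\[
\pr(rK-a\beta)=\frac{\Lambda(\beta+\kappa Z)}{2r}+\sigma r\Big(\xi_r+\frac\beta2+2a\xi_\perp\Big).
\]
The left side is $\pr(\Lambda Z/2)$, and inserting $\pr\Lambda$ yields Eq.~\eqref{E1}.

(ii) In $\pr P=(N/r)[\kappa(\beta+\alpha Z)/r+\pr\beta+Z\pr\alpha+\alpha\pr Z]$, the coefficient of $\beta$ is proportional to $\kappa+(a-g-\alpha)+\alpha=0$. What remains is Eq.~\eqref{E2}, with
\[
U=\kappa\alpha+\alpha^2+\tfrac12(\Lambda+\Lambda_0)-g\kappa-\sigma r^2+r\pr\alpha .
\]
Evaluating $r\pr\alpha$ gives Eq.~\eqref{U}.

(iii) In $\pr(r^2\eta)/r^2$, the terms in $H$ cancel between Eqs.~\eqref{A1} and \eqref{A3}. The coefficient of $\beta$ is $(\kappa+a-g)/2r=0$, and that of $Z$ is
\[
\frac{L-\Lambda/2-\sigma r^2+r\pr\kappa+\kappa\alpha+2a\kappa}{2r}=\frac{L\Lambda_0}{4r\Lambda}.
\]
This gives Eq.~\eqref{E3}.

(iv) In Eq.~\eqref{A4}, the terms in $\omega^2$ combine into $\omega^2\eta/N^2$. The coefficients of $\beta$ and $Z$, multiplied by $2r^2$, are
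\begin{gather*}
\kappa\alpha+L/2+(3g-a)a-r^2D=L\Lambda_0/2\Lambda,\\
-\kappa(\Lambda_0/2-g\kappa)+(3g-a)\Lambda/2-Lg-\kappa r^2D=0 .
\end{gather*}
This gives Eq.~\eqref{E4}.

(v) In Eq.~\eqref{A5}, the terms in $\omega^2Z$ cancel. The remaining terms in $\beta$ and $Z$ are $\Lambda_0(2a\beta+\Lambda Z)/4r\Lambda$, which gives Eq.~\eqref{E5}.

\section{The static solution}\label{app:stat}

Set $\omega=\Delta p=0$. The definitions \eqref{stattide} are then Eqs.~\eqref{A5}, \eqref{A6} and \eqref{A4}. With these, Eq.~\eqref{A2} is the second of Eqs.~\eqref{S}. Two equations remain to be checked.

Eliminating $\beta$ from Eq.~\eqref{A4} with Eq.~\eqref{A2}, and using the first of Eqs.~\eqref{S}, we obtain
\[
\frac{Lg}{r^2}\xi_\perp=-r^2\xi_r\,\pr\Big(\frac{g}{r^3}\Big)+\frac{\pr H}{2}+\frac gr\Big(\frac H2+K\Big).
\]
Since $H/2=(g/r^3)\,r^2\xi_r$, this is Eq.~\eqref{A3}.

Differentiating Eq.~\eqref{A6} gives
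\[
r\pr\Big(\frac{Lg\beta}{r}\Big)=-2Kr\pr(g\kappa)-2\Gamma\Big(aH+\kappa K+\frac{L\beta}{2r}+\sigma r\xi_r\Big)+(2g\Lambda-r\pr\Lambda)H .
\]
With Eqs.~\eqref{ids} and \eqref{stattide} this becomes
\[
L\big(\pr\beta-H-K+g\beta/r+2\sigma r\xi_\perp\big)=Lg\beta/r-(\Lambda_0-2g\kappa)K+\Lambda H=0,
\]
which is Eq.~\eqref{A1}.

Near the center $H=O(r^\ell)$, $K-H=O(r^{\ell+2})$, and $g/r^2$ tends to a positive constant. Hence $\beta,Z=O(r^{\ell+1})$ and $\eta,\zeta=O(r^{\ell-1})$. All fields are bounded at the surface, where $g>0$. Therefore $\Ps\in\mathcal F$, and Eq.~\eqref{green} applies to it.

\end{document}
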